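\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Non-monotonic betting wins almost all of the randomness deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare Kolmogorov's two notions of a random finite string: unpredictability by rules that read the bits in any order, and incompressibility. We show that on every string of length $n$ and randomness deficiency $d$, some non-monotonic betting strategy of complexity $O(\sqrt d\log^2 n)$ wins capital $2^{d-O(\sqrt d\log^2 n)}$. This yields a converse of Asarin's theorem on frequency stability that is optimal up to a constant factor. We also show that, for $d\ge\log^{30}n$, the least number of strategies that detect deficiency $d$ is of order $\log n/\log d$.
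\end{abstract}

\section{Introduction}

Kolmogorov proposed two definitions of a random finite string. In the first \cite{K63}, the frequency of ones must stay close to $1/2$ in the subsequences picked by simple selection rules. A rule decides whether to select a bit before seeing it, and it may inspect the bits in any order, a freedom also proposed by Loveland \cite{Loveland}. In the second \cite{K65}, a string $x$ of length $n$ is random if its deficiency $d=n-K(x\mid n)$ is small, where $K$ is Kolmogorov complexity. Muchnik, Semenov and Uspensky \cite{Muchnik} strengthened the first approach by replacing selection with betting. For infinite sequences the two approaches are now known to differ: Liu and Meng \cite{LiuMeng} showed that Kolmogorov--Loveland randomness does not imply Martin-L\"of randomness. This leaves the quantitative problem, in Kolmogorov's original finite setting. How much of the deficiency of a string can a simple rule turn into capital, or into a deviation of frequency?

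Upper bounds are known. A strategy of complexity $k$ cannot win more than $O(2^{d+k})$. Asarin \cite{Asarin} showed that if a rule of complexity $k$ selects $s$ bits, and the numbers of ones and zeros among them differ by $e$, then $e^2/s=O(d+k+\log n)$. The converse has been known only in part. Durand and Vereshchagin \cite{DV} found, roughly speaking, a rule of complexity $O(\log(n/d))$ for which $e$ is at least of order $d/\log(n/d)$.\footnote{The bounds of \cite{Asarin,DV} are quoted from memory and serve only for comparison. No proof below uses them.} Since $s$ may be comparable to $n$, this guarantees more than a chance fluctuation only when $d$ is well above $\sqrt n$. For deficiency linear in $n$, Bienvenu \cite{Bienvenu} determined the bias that can be selected, sharpening the theorem of Merkle et al.\ \cite{Merkle} that Kolmogorov--Loveland stochastic sequences have dimension one.

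We show that all of the deficiency can be won, up to an error of about $\sqrt d$. We deduce that a rule of polylogarithmic complexity makes $e^2/s$ at least of order $d/\log(4n/d)$, and that this order is optimal. So Kolmogorov's two definitions agree up to one logarithmic factor, which cannot be removed, as soon as $d\ge\log^4n$. Finally, we ask how many strategies are needed just to detect the deficiency. The answer is of order $\log n/\log d$. In particular, a bounded number suffices exactly when $d\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$.

Our starting point is the key lemma of Petrovi\'c \cite{Pair}, who constructed a universal pair of strategies that bet on clopen sets. A small set is enumerated inside a grid. One strategy pays for the points of a row as long as the row is light. The rows that become heavy are few, so a second strategy can afford them. The same count underlies the Kolmogorov--Levin theorem on symmetry of information. We apply this dichotomy to many blocks of bits at once, with a slowly rising threshold. A block in which the string is light is removed, and the threshold rises only when the string is heavy in every remaining block. Each block then offers a gain almost equal to the deficiency it takes away.

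A strategy that bets on bits can use each block only once, so it must know when an enumeration has gone far enough. For this we use an idea of Muchnik \cite{Muchnik}, also used in \cite{Merkle,Bienvenu}: the block that is enumerated last can serve as a clock for the others. We arrange the clocks in a binary tree, so that we can bet on the clocks too. Turning bets into selections by the size of the stake is a known technique \cite{AMWZ,Bienvenu}. Our two examples adapt the slightly biased coins of van Lambalgen and Shen \cite{Lambalgen,Shen}, and the congruence constraints of \cite{OpenSets,LiuMeng}.

\section{Definitions and main theorems}

We work in $\Omega=\{0,1\}^n$, and all measures are uniform unless stated otherwise. For a set $B$ of positions, $x_B$ is the string of bits of $x$ in $B$. We write $\log$ for the binary logarithm and $K$ for prefix complexity. The \emph{deficiency} of $x\in\Omega$ is
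\[
\delta(x)=n-K(x\mid n).
\]
The letter $d$ denotes a positive integer, and all implied constants are absolute. For the standard facts about $K$ see \cite{LiVitanyi,SUV}.

\begin{definition}[Betting strategy]
A \emph{strategy} $S$ is a program that is given $n$ and starts with capital $1$. In a move it names an unread position and a rational \emph{stake} $h\in[-1,1]$, and receives the bit at that position. Its capital is multiplied by $1+h$ if the bit is $1$, and by $1-h$ otherwise. The program may halt or compute forever. If it halts on $x$, then $c_S(x)$ is its final capital. Otherwise $c_S(x)=0$.
\end{definition}

The bets are fair, so the average of $c_S$ is at most $1$. The coding theorem gives
\begin{equation}\label{eq:upper}
\log c_S(x)\le\delta(x)+K(S\mid n)+O(1).
\end{equation}
Strategies must be allowed to wait forever. From $k$ strategies that always halt we can compute a string on which none of them wins more than $k$, and this string is as simple as the strategies are.

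Given a set $B$ of unread positions and a nonempty $Y\subseteq\{0,1\}^B$, a strategy can \emph{bet on $Y$}. It goes through $B$, dividing its capital in proportion to the numbers of members of $Y$ consistent with each outcome. If $x_B\in Y$, the capital is multiplied by $2^{|B|}/|Y|$. To \emph{read} a position is to bet on it with stake $0$.

\begin{definition}[Selection rule]
A \emph{selection rule} $\Phi$ is a program of the same kind that, in place of a stake, announces whether it selects the bit. Suppose that it halts on $x$ after selecting $s>0$ bits, and let $e$ be the number of selected ones minus the number of selected zeros. Then $\chi^2_\Phi(x)=e^2/s$. In all other cases $\chi^2_\Phi(x)=0$.
\end{definition}

\begin{definition}[Test]
An \emph{enumerable set} $E\subseteq\Omega$ is the union of a computable sequence $E[0]\subseteq E[1]\subseteq\dots$, and is given by a program for this sequence. It is \emph{determined by} a set $T$ of positions if membership of $x$ in each $E[t]$ depends only on $x_T$.

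The \emph{$B$-section} of $E$ through $x$ is the set of $y\in\{0,1\}^B$ such that replacing $x_B$ by $y$ gives a member of $E$. For an integer $a$, we call $E$ a \emph{test of strength $a$ on $B$} if all its $B$-sections have measure at most $2^{-a}$.
\end{definition}

\begin{definition}[Ladder]
A \emph{ladder} of length $m$ and height $G$ over a set $T$ of positions consists of
\begin{itemize}
\item disjoint sets of positions $B_1,\dots,B_m$ outside $T$, called \emph{blocks};
\item integers $0\le g_1\le\dots\le g_m\le G$;
\item for all $i\le j$, a test $H_{ij}$ of strength $g_i$ on $B_j$ that is determined by $T\cup B_1\cup\dots\cup B_{i-1}\cup B_j$.
\end{itemize}
Its \emph{value} is $g_1+\dots+g_m$. It \emph{covers} $x$ if $x$ belongs to every $H_{ij}$.
\end{definition}

\begin{theorem}\label{thm:bet}
Let $d\le n$, let $m$ be a power of two with $2\le m\le\sqrt d$, and let $r=\lceil\log(nm/d)\rceil$. From $n,d,m$ we can compute a list of at most $m^{8mr}$ strategies such that, for every $x$ with $\delta(x)\ge d$, some $S$ in the list has
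\[
\log c_S(x)\ge\Bigl(1-\frac{11\,r\log m}{m}\Bigr)d.
\]
In particular, for every $x$ with $d=\delta(x)\ge4$ there is a strategy $S$ with
\[
K(S\mid n)=O(\sqrt d\log d\log n),\qquad
\log c_S(x)\ge d-O(\sqrt d\log d\log n).
\]
\end{theorem}

By \eqref{eq:upper}, the leading term $d$ is optimal. We do not know whether the error term is.

\begin{theorem}\label{thm:select}
There is a constant $C$ such that the following holds whenever $d\le n$ and $d\ge C\ell^2\log^2\ell$, where $\ell=\log(4n/d)$.
\begin{itemize}
\item[(a)] For every $x$ with $\delta(x)\ge d$ there is a selection rule $\Phi$ with
\[
K(\Phi\mid n,d)=O(\ell^2\log^2\ell),\qquad \chi^2_\Phi(x)\ge\frac{d}{13\ell}.
\]
\item[(b)] If $d\le n/44$, there is an $x$ with $\delta(x)\ge d$ such that every selection rule $\Phi$ has
\[
\chi^2_\Phi(x)=O\bigl(d/\ell+K(\Phi\mid n,d)+\log n\bigr).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:number}
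Let $n$ be sufficiently large and $\log^{30}n\le d\le n$.
\begin{itemize}
\item[(a)] From $n,d$ we can compute a list of $O(\log n/\log d)$ strategies such that, for every $x$ with $\delta(x)\ge d$, some $S$ in the list has $c_S(x)\ge d^{1/20}$.
\item[(b)] Suppose that a list of $k$ strategies has complexity at most $d$ given $n$, and that $1\le k\le\log n/(30\log d)$. Then there is an $x$ with $\delta(x)\ge d$ such that every $S$ in the list has $c_S(x)<8k<d^{1/20}$.
\end{itemize}
\end{theorem}

\section{Proof}

The first lemma is the dichotomy behind \cite[Lemma 3.1]{Pair}, in the form we need.

\begin{lemma}\label{lem:rows}
Let $E$ be a test of strength $a$ on $R$, let $B\subseteq R$, and let $g\ge0$ be an integer. We can compute enumerable sets $H,L$ with $E\subseteq H\cup L$ such that
\begin{itemize}
\item $H$ is a test of strength $g$ on $B$, determined by the positions outside $R\setminus B$;
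\item $L$ is a test of strength $a-g$ on $R\setminus B$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{row} is a class of strings that agree outside $R\setminus B$. It is \emph{heavy} at time $t$ if $E[t]$ has density greater than $2^{g-a}$ in it. Let $H[t]$ be the union of these rows, and let
\[
L[t]=\bigcup_{t'\le t}\bigl(E[t']\setminus H[t']\bigr).
\]
Then $E\subseteq H\cup L$. Nothing is added to $L$ in a row once it is heavy, so $L$ has density at most $2^{g-a}$ in every row.

Now fix the bits outside $R$. The rows with these bits are indexed by $\{0,1\}^B$, and the average density of $E$ in them is at most $2^{-a}$. By Markov's inequality, at most a fraction $2^{-g}$ of them ever become heavy.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $E$ be a test of strength $a$ on $R$, let $T$ be the complement of $R$, and let $m,u$ be positive integers. We can compute a list of at most $(2m+1)^{2m}$ items such that, for every $x\in E$, some item has one of the following forms.
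\begin{itemize}
\item[(i)] A ladder over some $T'\supseteq T$ that covers $x$ and has value $um^2$.
\item[(ii)] A ladder over $T$ that covers $x$ and has some value $v$, together with a test $E'\ni x$ of strength $a-v-um$ on the set $R'$ of positions of $R$ outside its blocks. Here $|R'|\le|R|/2+m$.
\end{itemize}
The ladders have length $m$ and height $um$.
\end{lemma}

\begin{proof}
Cut $R$ into $2m$ blocks, possibly empty, of size at most $\lceil|R|/2m\rceil$. Fix $x\in E$. We remove blocks one at a time while maintaining three things:
\begin{itemize}
\item a current test on the union of the remaining blocks, which contains $x$;
\item a threshold $g$;
\item for each remaining block $B$, a test $C_B\ni x$ of strength $g$ on $B$, determined by $T$, the removed blocks and $B$.
\end{itemize}
Initially the current test is $E$, $g=0$ and $C_B=\Omega$.

In a step, apply Lemma~\ref{lem:rows} to the current test and each remaining block $B$, with $g+u$ in place of $g$. This gives sets $H_B,L_B$. If $x\in H_B$ for every remaining $B$, replace each $C_B$ by $H_B$ and raise $g$ by $u$. Otherwise choose $B$ with $x\notin H_B$, so that $x\in L_B$. Remove $B$ and make $L_B$ the current test. This lowers the strength by $g+u$. Stop as soon as $g=um$ or $m$ blocks have been removed.

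If $g=um$, more than $m$ blocks remain. Let $B_1,\dots,B_m$ be the first $m$ of them, and put $g_i=um$ and $H_{ij}=C_{B_j}$. With $T'$ the union of $T$ and the removed blocks, this is (i).

Otherwise let $B_1,\dots,B_m$ be the removed blocks, in order of removal. Let $g_i$ and $H_{ij}$, for $j\ge i$, be the values of $g$ and $C_{B_j}$ just before $B_i$ is removed. These form a ladder over $T$ that covers $x$. The strength of the current test has dropped by $\sum_i(g_i+u)=v+um$, and $m$ blocks remain. This is (ii).

There are at most $2m$ steps, and each either raises $g$ or removes one of $2m$ blocks. The result can be computed from the sequence of these choices, without $x$. We list the results of all legal sequences.
\end{proof}

\begin{lemma}\label{lem:clock}
Consider a ladder over $T$ of length $m$, height $G$ and value $v$, where $m\ge2$ is a power of two. We can compute at most $m^{2m}$ betting procedures with the following property. If the ladder covers $x$, then one of them, started when the positions read are those of $T$, goes through exactly the blocks of the ladder and multiplies the capital by at least
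\[
2^{\,v-G(1+2\log m)}.
\]
\end{lemma}

\begin{proof}
The dyadic subintervals of $\{1,\dots,m\}$ form a binary tree with $2m-1$ nodes. A procedure is specified by an index $j(I)\in I$ for each node $I$, so there are at most $m^{2m}$ procedures. For each unread block $B_j$ the procedure keeps a set $Y_j\subseteq\{0,1\}^{B_j}$, initially the whole of $\{0,1\}^{B_j}$. It visits each node, then its left subtree, then its right subtree. It halts if an instruction cannot be carried out.

Suppose that it visits $I$, and let $i=\min I$. If all blocks with indices in $I$ have been read, it does nothing. Otherwise, with $j=j(I)$, it does the following.
\begin{enumerate}
\item It bets on $Y_j$, thereby reading $B_j$.
\item It waits for the first $t$ with $x\in H_{ij}[t]$.
\item For each unread $B_{j'}$ with $j'\in I$, it replaces $Y_{j'}$ by the $B_{j'}$-section of $H_{ij'}[t]$ through $x$.
\end{enumerate}
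The leaves $\{1\},\dots,\{i-1\}$ were visited earlier, so $B_1,\dots,B_{i-1}$ have been read. Hence steps 2 and 3 use only bits that are already known.

For a covered $x$, choose the indices in the order of the visits. Among the $j\in I$ with $B_j$ unread, let $j(I)$ be one for which $x$ enters $H_{ij}$ last. Then every wait ends, and $x_{B_j}\in Y_j$ holds throughout. Every block is bet on exactly once, at the latest at its leaf.

Suppose that $B_j$ is bet on at a node with parent $P$. Then $Y_j$ was last changed at $P$, so the bet raises the logarithm of the capital by at least
\[
g_{\min P}\ge g_j-(g_{\max P}-g_{\min P}).
\]
For the block bet on at the root, the gain is $0\ge g_j-G$. The nodes $P$ of a given depth are disjoint intervals, so their differences $g_{\max P}-g_{\min P}$ add up to at most $G$. Parents occur at $\log m$ depths, each has two children, and at most one block is bet on at each node. The total gain is therefore at least $v-G-2G\log m$.
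\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bet}]
Put $u=\lceil d/m^2\rceil\le2d/m^2$. The set $\{x:\delta(x)\ge d\}$ is a test of strength $d$ on the set of all positions. Starting with this test, a strategy plays at most $r$ rounds and then halts. In a round it takes an item from Lemma~\ref{lem:peel} and a procedure from Lemma~\ref{lem:clock}. In case (i) it reads $T'\setminus T$, runs the procedure and halts. In case (ii) it runs the procedure and continues with $E'$ and $R'$. The number of ways to make all choices is at most
\[
\bigl((2m+1)^{2m}m^{2m}\bigr)^r\le m^{8mr}.
\]

Let $\delta(x)\ge d$, and let $S$ make the choices that the two lemmas provide for $x$. Let $v^*$ be the sum of the values of the ladders used. If case (i) occurs, then $v^*\ge um^2\ge d$. Otherwise, after $r$ rounds, $x$ lies in a test of strength $d-v^*-rum$ on a set $R$ with
\[
|R|\le n2^{-r}+2m\le3d/m.
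\]
A nonempty test on $R$ has strength at most $|R|$. So in both cases $v^*\ge d-rum-3d/m$. By Lemma~\ref{lem:clock},
\[
\log c_S(x)\ge v^*-rum(1+2\log m)\ge d-\bigl(4r(1+\log m)+3\bigr)\frac dm,
\]
and $4r(1+\log m)+3\le11r\log m$.

For the last statement, let $m$ be the largest power of two not exceeding $\sqrt d$. Given $n$, the strategy is described by $d$ and an index of $8mr\log m$ bits.
\end{proof}

\begin{lemma}\label{lem:select}
Let $d\le n$, $\ell=\log(4n/d)$ and $M=\lceil8n/d\rceil$. From $n$, $d$ and a strategy $S$ we can compute $2M$ selection rules such that, whenever $c_S(x)\ge2^{d/2}$, one of them has $\chi^2_\Phi(x)\ge d/(13\ell)$.
\end{lemma}

\begin{proof}
Let $h_i$ be the $i$th stake of $S$, rounded towards zero to a multiple of $1/M$. For $\sigma=\pm1$ and $0\le\theta<1$, consider the rule that follows $S$ and selects the $i$th bit it reads iff $\sigma h_i>\theta$. The rule depends only on $\sigma$ and $\lfloor\theta M\rfloor$, so there are $2M$ rules. Let $s_\sigma(\theta)$ and $e_\sigma(\theta)$ be its values of $s$ and $e$ on $x$. Let $Q\le n$ be the largest value of $\chi^2$ on $x$ among these rules.

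Put $z_i=1$ if the $i$th bit read is $1$, and $z_i=-1$ otherwise. We have $\ln(1+y)\le y-y^2/4$ for $-1<y\le1$. Rounding moves a stake by at most $1/M$ and does not increase its square. Hence
\[
\frac d5\le\frac{d\ln2}{2}-\frac nM\le\sum_i\Bigl(h_iz_i-\frac{h_i^2}{4}\Bigr)
=\sum_{\sigma=\pm1}\int_0^1\Bigl(\sigma e_\sigma(\theta)-\frac\theta2s_\sigma(\theta)\Bigr)\,\mathrm{d}\theta .
\]
In particular $Q>0$. With $s=s_\sigma(\theta)$, the integrand is at most
\[
\sqrt{Qs}-\frac{\theta s}{2}\le\min\Bigl(\sqrt{Qn},\frac{Q}{2\theta}\Bigr).
\]
Splitting the integrals at $\theta=\sqrt{Q/n}$ gives $d/5\le2Q+\frac Q2\ln(n/Q)$. The inequality $\ln y\le y-1$, with $y=d/(5Q)$, gives
\[
\ln(n/Q)\le\ln(n/d)+1+\frac{d}{5Q}.
\]
Therefore $d/10\le Q\bigl(\frac52+\frac12\ln(n/d)\bigr)\le\frac54Q\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
(a) In Theorem~\ref{thm:bet} we have $r\le\ell+\log m$. So the least power of two $m\ge2$ with $22r\log m\le m$ is $O(\ell\log\ell)$, and $m\le\sqrt d$ if $C$ is large. One of the listed strategies wins at least $2^{d/2}$ on $x$. Apply Lemma~\ref{lem:select} to it. Given $n,d$, the resulting rule is specified by $8mr\log m+O(\ell)=O(\ell^2\log^2\ell)$ bits.

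(b) Let $J=\lfloor\log_4(n/(11d))\rfloor\ge1$ and $w=\lceil8d/J\rceil$. Then $w\le8d$ and $w=O(d/\ell+1)$. Take consecutive groups of positions of sizes $w4^j$, for $j=1,\dots,J$. They fit, since $\frac43w4^J\le n$. Put $b_i=2^{-j}$ for positions $i$ in group $j$, and $b_i=0$ outside the groups. Draw $x$ from the product measure $P$ under which $z_i=2x_i-1$ has mean $b_i$.

We have $\sum_ib_i^2=Jw\ge8d$. The variable
\[
\ln(2^nP(x))=\sum_i\ln(1+b_iz_i)
\]
has mean at least $Jw/2$, by Pinsker's inequality. Its variance is at most $4Jw$, because $|\ln(1+b_iz_i)|\le2b_i$. By Chebyshev's inequality it is at least $Jw/4\ge2d$ with probability at least $1-8/d>1/2$. The measure $P$ is computable from $n,d$, so in this event
\[
\delta(x)\ge2d-O(\log d)\ge d.
\]

Fix a rule $\Phi$, and put $\tau_\Phi=2\ln\bigl(8n\,2^{K(\Phi\mid n,d)}\bigr)$. For $1\le s\le n$, consider the sum of $z_i-b_i$ over the first $s$ selected positions, or over all of them if there are fewer. By the Azuma--Hoeffding inequality, its absolute value exceeds $\sqrt{\tau_\Phi s}$ with probability at most $2\exp(-\tau_\Phi/2)$. The sum of these bounds over all $s$ and $\Phi$ is at most $1/4$. So there is an $x$ with $\delta(x)\ge d$ for which none of these events occurs.

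The sum of $b_i$ over any $s$ positions is at most
\[
\sum_j2^{-j}\min(s,w4^j)\le4\sqrt{ws},
\]
since the terms form two geometric series, each with largest term at most $\sqrt{ws}$. For our $x$ it follows that $\chi^2_\Phi(x)\le(4\sqrt w+\sqrt{\tau_\Phi})^2\le32w+2\tau_\Phi$.
\end{proof}

From now on $n$ and $d$ are as in Theorem~\ref{thm:number}. Let $q$ be the largest power of two not exceeding $d^{1/4}$, let $\F$ be the field with $q$ elements, and put
\[
\eta=q^{-1/4},\qquad\kappa=\lceil\log n/\log q\rceil.
\]
Let $\cM_j$ be the additive group of affine maps $\F^j\to\F^\kappa$. An \emph{embedding} is an injective affine map $\iota:\F^j\to\F^{j+1}$. The image of a random embedding is a uniformly random hyperplane. The next lemma is a form of the known sampling property of subspaces (compare \cite{IKW}).

\begin{lemma}\label{lem:sample}
Let $\cA\subseteq\cM_j$ have density $\mu$. For $\gamma\in\cM_{j+1}$, let $\varphi(\gamma)$ be the fraction of embeddings $\iota$ with $\gamma\circ\iota\in\cA$. Then $\varphi$ has mean $\mu$ and variance at most $1/q$.
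\end{lemma}

\begin{proof}
For each $\iota$, the map $\gamma\mapsto\gamma\circ\iota$ is a surjective homomorphism. This gives the mean. Expand $1_\cA-\mu=\sum_\psi c_\psi\psi$ in the nontrivial characters of $\cM_j$, which are real. Then $\sum c_\psi^2\le1$. Put $\psi^\iota(\gamma)=\psi(\gamma\circ\iota)$. For fixed $\iota$, these are distinct nontrivial characters of $\cM_{j+1}$. The variance equals
\[
\sum_{\psi,\xi}c_\psi c_{\xi}\Pr_{\iota,\iota'}\bigl(\psi^\iota=\xi^{\iota'}\bigr),
\]
with $\iota,\iota'$ independent. The matrix of these probabilities is symmetric, so it suffices to bound its row sums by $1/q$. For this we show that a fixed nontrivial character of $\cM_{j+1}$ is a function of $\gamma\circ\iota'$ for at most a fraction $1/q$ of the $\iota'$.

Identify $\F^{j+1}$ with the vectors of $\F^{j+2}$ whose last coordinate is $1$. The components $\gamma_i$ of $\gamma$ then become linear forms. The character is $\omega(\sum_i\gamma_i(v_i))$, where $\omega$ is a nontrivial character of $\F$ and the vectors $v_i\in\F^{j+2}$ are not all zero. If it is a function of $\gamma\circ\iota'$, then every $v_i$ lies in the linear span of the image of $\iota'$. A fixed nonzero vector lies in this span with probability $1/q$ if its last coordinate is nonzero, and with probability $(q^j-1)/(q^{j+1}-1)\le1/q$ otherwise.
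\end{proof}

Call the first $2\kappa(\kappa+1)\log q=O(\log^2n)$ bits of $x$ the \emph{seed}. Let $V$ be the set of the other positions, identified in a computable way with a subset of $\F^\kappa$. For a map $\alpha$, let $[\alpha]$ be the intersection of its image with $V$. A pair $(\alpha,\beta)\in\cM_j^2$ is \emph{half-good} if
\[
K\bigl(x_{[\alpha]\setminus[\beta]}\bigm|x_{V\setminus([\alpha]\cup[\beta])},\alpha,\beta,n,d\bigr)\le\bigl|[\alpha]\setminus[\beta]\bigr|-q.
\]
It is \emph{good} if both $(\alpha,\beta)$ and $(\beta,\alpha)$ are half-good. The good pairs can be enumerated from $x_V$.

\begin{lemma}\label{lem:good}
If $\delta(x)\ge d$, then for some $j<\kappa$ the good pairs have density at least $1-2\eta$ in $\cM_j^2$.
\end{lemma}

\begin{proof}
For $R\subseteq V$ put
\[
f(R)=|R|+K(x_{V\setminus R}\mid n,d)-K(x_V\mid n,d).
\]
Then $f(\emptyset)=0$ and $f(V)\ge d-O(\log^2n)$. Every set to which we apply $f$ is described by $O(q\log n)$ maps, hence by $O(D)$ bits, where $D=q\log^3n$. For such sets,
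\begin{gather}
-O(D)\le f(R')-f(R)\le|R'\setminus R|+O(D)\quad\text{if }R\subseteq R',\label{eq:mono}\\
f(R\cup R')+f(R\cap R')\le f(R)+f(R')+O(D),\label{eq:sub}\\
f([\alpha]\cup[\beta])\le f([\beta])+O(D)\quad\text{if $(\alpha,\beta)$ is not half-good}.\label{eq:bad}
\end{gather}
Here \eqref{eq:mono} follows by deleting or supplying the bits in $R'\setminus R$. The other two follow, respectively, from the standard relations
\[
K(y_1,y_2,y_3)+K(y_1)\le K(y_1,y_2)+K(y_1,y_3)
\]
and $K(y_1,y_2)=K(y_1)+K(y_2\mid y_1)$. These hold up to $O(\log n)$ for strings of length at most $n$ \cite{SUV}.

Suppose the lemma fails. By symmetry, for every $j<\kappa$ more than a fraction $\eta$ of the pairs in $\cM_j^2$ are not half-good. We show by induction on $j\le\kappa$ that, for a suitable $\Delta=O(q^2\log^4n)$,
\begin{equation}\label{eq:ind}
f([\alpha])\le(j+1)\Delta\quad\text{for all but a fraction $\eta/2$ of the }\alpha\in\cM_j.
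\end{equation}
For $j=0$ this follows from \eqref{eq:mono}, since $|[\alpha]|\le1$.

Assume \eqref{eq:ind} for some $j<\kappa$. By averaging, there is a $\beta$ with $f([\beta])\le(j+1)\Delta$ such that
\[
\cA=\{\alpha:(\alpha,\beta)\text{ is not half-good}\}
\]
has density at least $\eta/2$. By Lemma~\ref{lem:sample} and Chebyshev's inequality, $\varphi(\gamma)\ge\eta/4$ for all but a fraction $16/(q\eta^2)\le\eta/2$ of the $\gamma\in\cM_{j+1}$. Fix such a $\gamma$.

A random hyperplane of $\F^{j+1}$ contains a given point with probability $1/q$, and two given points with probability at most $1/q^2$. Let $U\subseteq\F^{j+1}$ have more than $q^2$ points. By Chebyshev's inequality, the hyperplane contains fewer than $|U|/(2q)$ of them with probability at most $4q/|U|<\eta/4$. So some $\iota$ with $\gamma\circ\iota\in\cA$ covers at least a fraction $1/(2q)$ of $U$. Choosing such embeddings greedily, we obtain $\alpha_1,\dots,\alpha_w\in\cA$, with $w=O(q\log n)$, such that the sets $[\alpha_i]\subseteq[\gamma]$ cover all but at most $q^2$ positions of $[\gamma]$.

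Let $R_i=[\beta]\cup[\alpha_1]\cup\dots\cup[\alpha_i]$. Apply \eqref{eq:sub} to $R_{i-1}$ and $[\beta]\cup[\alpha_i]$, whose intersection contains $[\beta]$. With \eqref{eq:mono} and \eqref{eq:bad}, this gives $f(R_i)\le f(R_{i-1})+O(D)$. By \eqref{eq:mono} again,
\[
f([\gamma])\le f([\gamma]\cup[\beta])+O(D)\le f([\beta])+q^2+O((w+1)D)\le(j+2)\Delta.
\]
This proves \eqref{eq:ind}.

More than half of the maps in $\cM_\kappa$ are onto. So \eqref{eq:ind} gives $f(V)\le(\kappa+1)\Delta=O(\sqrt d\log^5n)$. This contradicts $f(V)\ge d-O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
(a) The seed encodes a pair of maps in $\cM_\kappa$. Restricting them to the first $j$ coordinates gives the \emph{$j$th pair} of the seed. For a uniform seed, this pair is uniform in $\cM_j^2$.

For each $j<\kappa$ we list two strategies. Both read the seed, obtain its $j$th pair $(\alpha,\beta)$, and read $V\setminus([\alpha]\cup[\beta])$. The first then reads $[\beta]\setminus[\alpha]$, and waits for the time $t$ at which $(\beta,\alpha)$ is seen to be half-good. It bets on the set of values of $x_{[\alpha]\setminus[\beta]}$ for which $(\alpha,\beta)$ is seen to be half-good by time $t$. This set has measure at most $2^{-q}$. The second strategy exchanges the roles of $\alpha$ and $\beta$. If the pair is good, the strategy that waits longer wins at least $2^q$.

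One more strategy reads $x_V$. It waits until, for some $j$, a fraction at least $1-2\eta$ of all seeds have been seen to have a good $j$th pair. It then bets on the set of the other seeds. If $\delta(x)\ge d$, the wait ends by Lemma~\ref{lem:good}. Then either this strategy wins at least $1/(2\eta)$, or the seed of $x$ has a good pair. For large $n$, both $2^q$ and $1/(2\eta)$ exceed $d^{1/20}$. The list has $2\kappa+1=O(\log n/\log d)$ members.

(b) Run the $k$ strategies for $t$ steps each. The total number of positions they have read, averaged over $\Omega$, is nondecreasing in $t$ and at most $kn$. The largest multiple of $1/8$ that it ever reaches takes $O(\log n)$ bits to specify, and from it we compute a time $t$ at which it is reached. Let $Z_i$ be the set of strings on which the $i$th strategy makes a move after time $t$. The measures of the $Z_i$ add up to at most $1/8$. Let $U_i(x)$ be the set of positions that the $i$th strategy has not read by time $t$, and let $c_i(x)$ be its capital at that time.

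Put $\rho=3d$ and $J=8k$. We draw a $\rho\times n$ matrix $A$ over the two-element field as follows. Choose $j\in\{1,\dots,J\}$ uniformly and put $p=(4\rho^2)^{-j}$. Each column, independently, is \emph{active} with probability $p$. Active columns are uniformly random, and the others are zero. Call a set $U$ of positions \emph{null} if its columns are zero, \emph{full} if they have rank $\rho$, and \emph{mixed} otherwise.

Fix $U$ and $p$. If $p|U|\le1/\rho$, then $U$ is null with probability at least $1-1/\rho$. If $p|U|\ge4\rho$, Chebyshev's inequality shows that $U$ has at least $2\rho$ active columns with probability at least $1-1/\rho$. These fail to have rank $\rho$ with probability at most $2^{-\rho}$, so $U$ is full with probability at least $1-2/\rho$. At most one $j$ falls under neither case. Hence $U$ is mixed with probability at most $1/J+2/\rho$. Moreover $n\ge d^{30k}\ge(4\rho^2)^{J+1}$, so always $pn\ge4\rho$, and $A$ has rank $\rho$ with probability at least $1-2/\rho$.

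Define
\[
W(A,x)=1_{\{\operatorname{rank}A<\rho\}}+\sum_{i=1}^k\Bigl(1_{\{U_i(x)\text{ is mixed}\}}+\frac{c_i(x)}{8k}\Bigr).
\]
For $x$ uniform and independent of $A$, its mean is at most $1/4+2(k+1)/\rho\le1/2$. So, for some $A$ and $b$, the set $X=\{x:Ax=b\}$ is nonempty and the average of $W(A,\cdot)$ over $X$ is at most $1/2$. This forces $A$ to have rank $\rho$. Given the list, $d$ and $t$, we find such $A,b$ by exhaustive search. Thus every $x\in X$ has
\[
K(x\mid n)\le n-\rho+d+O(\log n)\le n-d.
\]

It remains to account for the moves after time $t$. Let $c_i^*(x)$ be the capital of the $i$th strategy after all its moves on $x$. Its first $t$ steps partition $\Omega$ into subcubes. On each subcube, $U_i$, $c_i$ and membership in $Z_i$ are constant, and the free positions are those of $U_i$.

If $U_i$ is null, the subcube is contained in $X$ or disjoint from it. By fairness, the average of $c_i^*$ over the subcube is $c_i$. If $U_i$ is full, the subcube takes up the same fraction of $X$ as of $\Omega$, and $c_i^*=c_i$ on it unless it lies in $Z_i$.

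Put $W_i(x)=1$ if $U_i(x)$ is mixed, or if $U_i(x)$ is full and $x\in Z_i$. Otherwise put $W_i(x)=c_i^*(x)/(8k)$. By the preceding paragraph, the average of $\sum_iW_i$ over $X$ is at most $1/2+1/8<1$. So some $x\in X$ has $W_i(x)<1$ for all $i$. For this $x$ we have $c_i^*(x)<8k$ for all $i$, and $8k\le\log n<d^{1/20}$.
\end{proof}

\end{document}
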